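\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}

\newcommand{\poi}{\mathbb{N}}
\newcommand{\bt}{\mathsf{B}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) {\itshape #1}\par\medskip}

\title[The gap above polynomial growth]{The gap above polynomial growth for off-diagonal Ramsey numbers of 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gishboliner, Hajebi and Li proved that if a $3$-graph $H$ with $h$ hyperedges is not iteratively tripartite, then $\log R(H,n)=\Omega((\log n)^{1+1/(6h)})$, and Hajebi raised the exponent to $1+1/h$. We show that the best exponent valid for all such $H$ is $1+\Theta(1/\log h)$. We also consider the least $n$ for which some $3$-graph on $n^c$ vertices has no stable set of cardinality $n$, while all its subgraphs with at most $h$ hyperedges are iteratively tripartite. For large $h$ and all $c\geq(\log h)^5$, we prove that this $n$ satisfies $\log n=c^{\Theta(\log h)}$.
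\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and the main result}
Throughout, $\poi=\{1,2,\ldots\}$, $[k]=\{1,\ldots,k\}$, and logarithms are to base $2$. A \textit{$3$-graph} $G$ has a finite vertex set $V(G)$ and a set $E(G)$ of $3$-subsets of $V(G)$, called hyperedges. Subgraphs need not be induced, and $G[X]$ is the subgraph induced by $X$. A set of vertices is \textit{stable} if it includes no hyperedge, and $\alpha(G)$ is the cardinality of a largest stable set. The \textit{Ramsey number} $R(H,n)$ is the least $N$ such that $H$ is isomorphic to a subgraph of every $3$-graph $G$ with $N$ vertices and $\alpha(G)<n$.

Let $\bt_0$ be a single vertex, and let $\bt_{t+1}$ consist of three disjoint copies of $\bt_t$ together with all triples that meet all three copies. The $3$-graphs that embed in some $\bt_t$ are called \textit{iteratively tripartite}. Erd\H{o}s and Hajnal \cite{EH} showed that each such $H$ has a constant $C$ with $R(H,n)\leq n^C$ for all $n\geq2$. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu \cite{conj} conjectured that no other $3$-graph does, and this was proved by Gishboliner, Hajebi and Li. To state their theorem, call a $3$-graph $G$ a \textit{$(c,h,n)$-witness} if $|V(G)|=n^c$, $\alpha(G)<n$, and all subgraphs of $G$ with at most $h$ hyperedges are iteratively tripartite.

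\begin{theorem}[Gishboliner, Hajebi, Li \cite{GHL}]\label{thm:GHL}
Let $c,h,n\in\poi$ with $h\geq2$. If $\log_3n\geq(30h(c+1))^{6h}$, then a $(c,h,n)$-witness exists.
\end{theorem}

We prove that $h$ can be replaced by $\log h$ in this bound, and by no function of smaller order.

\begin{restatable}{theorem}{main}\label{thm:main}
Let $c,h,n\in\poi$ with $h,n\geq2$, and let $\lambda=\lceil\log h\rceil$.
\begin{enumerate}[\rm(a)]
\item If $\log n\geq(30c\lambda)^{4\lambda}$, then a $(c,h,n)$-witness exists.
\item If $h$ exceeds an absolute constant, $c\geq(\log h)^5$ and $\log n\leq c^{(\log h)/11}$, then no $(c,h,n)$-witness exists.
\end{enumerate}
\end{restatable}

The closest earlier results are as follows. In each of them, $H$ is not iteratively tripartite.
\begin{itemize}[itemsep=1mm]
\item For $H$ with $h$ hyperedges, Theorem~\ref{thm:GHL} gives $\log R(H,n)=\Omega((\log n)^{1+1/(6h)})$. Hajebi \cite{Hajebi} extended that theorem to directed hypergraphs of all uniformities. For $3$-graphs, he obtains a witness when $\log n\geq2^{333h^2}(c+1)^h$, and hence the exponent $1+1/h$.
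\item The exponent $2$ is valid when $H$ has at most two tight components \cite{conj}. He, Nie, Post and Verstra\"ete \cite{HNPV} found such an $H$ with $\log R(H,n)=\Theta((\log n)^2)$.
\item Conlon, He, Nie and Post \cite{CHNP} proved the conjecture for at most five tight components. They use sparsified lexicographic powers to pass from a lower bound for certain quotients of $H$ to a lower bound for $H$. Our proof of Theorem~\ref{thm:main}(a) follows their recursive scheme, with a different sparsification that shrinks the quotient by a constant factor in every round.
\end{itemize}

\subsection{Consequences}
Theorem~\ref{thm:main}(a) gives the following bound, whose exponent exceeds that of \cite{Hajebi} for all $h>20$.

\begin{corollary}\label{cor:lower}
Suppose that $H$ has $h$ hyperedges and is not iteratively tripartite, and let $\lambda=\lceil\log h\rceil$. Then, whenever $\log n\geq(30\lambda)^{4\lambda}$,
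$$\log R(H,n)>\frac{1}{60\lambda}(\log n)^{1+1/(4\lambda)}.$$
\end{corollary}

\begin{proof}
Here $h\geq2$. Put $x=(\log n)^{1/(4\lambda)}/(30\lambda)\geq1$ and $c=\lfloor x\rfloor\geq x/2$. By Theorem~\ref{thm:main}(a), there is a $(c,h,n)$-witness. It has no copy of $H$, so $R(H,n)>n^c$.
\end{proof}

The proof of Theorem~\ref{thm:main}(b) shows that the order $1/\log h$ cannot be improved, even if only one $3$-graph is to be excluded.

\begin{restatable}{theorem}{single}\label{thm:single}
For every sufficiently large $h$, there is a $3$-graph $H$ with at most $h$ hyperedges that is not iteratively tripartite and satisfies, as $n\to\infty$,
$$\log R(H,n)=O\big((\log n)^{1+11/\log h}\big).$$
\end{restatable}

Thus, the best exponent valid for all $3$-graphs with at most $h$ hyperedges that are not iteratively tripartite is $1+\Theta(1/\log h)$. We do not determine the implied constant, nor whether Theorem~\ref{thm:main}(a) is sharp when $c$ is fixed and $h\to\infty$.

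\subsection{Organization}
Section~\ref{sec:rigid} derives Theorems~\ref{thm:main} and~\ref{thm:single} from two lemmas. The first is proved in Section~\ref{sec:lift}, and the second in Sections~\ref{sec:forks}--\ref{sec:scales}. The only result we quote is the polynomial bound of Erd\H{o}s and Hajnal, which is used for Theorem~\ref{thm:single}.

\section{Reducing to rigid 3-graphs}\label{sec:rigid}

A \textit{folding} of $H$ into $G$ is a map $\phi:V(H)\to V(G)$ that sends each hyperedge onto a hyperedge or onto a single vertex. Its \textit{image} is the subgraph of $G$ formed by the vertices and hyperedges so obtained, and its \textit{fibers} are the preimages of single vertices. A folding is \textit{tame} if each fiber induces an iteratively tripartite subgraph of $H$.

A \textit{solution} of $H$ is a map $f:V(H)\to\mathbb F_3$ that sums to zero on each hyperedge. Equivalently, $f$ is constant or injective on each hyperedge. We call $H$ \textit{rigid} if $|V(H)|\geq2$ and all solutions of $H$ are constant. Let $\rho(G)$ be the least number of vertices in a rigid subgraph of $G$, with $\rho(G)=\infty$ if there is none.

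\begin{lemma}\label{lem:basic}
Let $H$ be a $3$-graph.
\begin{enumerate}[\rm(a)]
\item If the fibers of some solution of $H$ induce iteratively tripartite subgraphs, then $H$ is iteratively tripartite.
\item $H$ is iteratively tripartite if and only if it has no rigid subgraph.
\item If $H$ is rigid, then $|E(H)|\geq|V(H)|-1$, and the image of every nonconstant folding of $H$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), embed the fibers in the three copies of $\bt_t$ in $\bt_{t+1}$, with $t$ large. The ``if'' part of (b) follows from (a) by induction on $|V(H)|$. Conversely, suppose that $H'$ has at least two vertices and embeds in $\bt_t$, with $t$ minimum. Then $H'$ meets at least two of the three copies of $\bt_{t-1}$, and labeling these copies by $\mathbb F_3$ gives a nonconstant solution. For (c), the solutions form a vector space of dimension at least $|V(H)|-|E(H)|$, and each solution of the image of a folding pulls back to a solution of $H$.
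\end{proof}

Our first main lemma increases $\rho$ by a constant factor, while nearly preserving the ratio $\log|V(G)|/\log\alpha(G)$.

\begin{restatable}{lemma}{amplify}\label{lem:amplify}
Let $b\geq2$ be real, let $r\in\poi$, and let $G_0$ be a $3$-graph on $r$ vertices with $4\alpha(G_0)\leq r^{1/b}$. For every $N\in\poi$, there is a $3$-graph $G$ on $N$ vertices with
$$4\alpha(G)\leq r^{37b}N^{1/b}\quad\text{and}\quad\rho(G)\geq\min\left\{r,\tfrac32(\rho(G_0)-1)\right\}.$$
\end{restatable}

The second provides one small rigid $3$-graph that folds into every $3$-graph whose stable sets are small enough.

\begin{restatable}{lemma}{fold}\label{lem:fold}
For every integer $j\geq4$, there is a rigid $3$-graph $H_j$ with at most $2^{5j+6}$ hyperedges and the following property. If $\beta\geq j^2$ is an integer and $G$ is a $3$-graph with
$$\alpha(G)^{(500\beta)^2}<|V(G)|\leq2^{\beta^j},$$
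then there is a tame folding of $H_j$ into $G$.
\end{restatable}

We now deduce both theorems from these lemmas.

\main*

\begin{proof}[Proof (assuming Lemmas~\ref{lem:amplify} and~\ref{lem:fold})]
We begin with (a). If $c=1$, take $n$ vertices and one hyperedge. So let $c\geq2$ and $\ell=2\lambda$. For $0\leq i\leq\ell$, define
$$b_i=\frac{2c\ell}{\ell+i}\in[c,2c]\quad\text{and}\quad N_i=2^{6c(148c^2\ell)^i}.$$

\sta{\label{st:rounds}For $0\leq i\leq\ell$ and every integer $N\geq N_i$, there is a $3$-graph $G$ on $N$ vertices with $4\alpha(G)\leq N^{1/b_i}$ and $\rho(G)\geq3+(3/2)^i$.}

For $i=0$, take the complete $3$-graph, which has $\alpha=2$ and $\rho=4$. Suppose that the claim holds for some $i<\ell$, and let $G_0$ be the $3$-graph it provides on $r=N_i$ vertices. For $N\geq N_{i+1}$, Lemma~\ref{lem:amplify} with $b=b_i$ gives a $3$-graph $G$ on $N$ vertices with
$$4\alpha(G)\leq N_i^{74c}N^{1/b_i}\leq N^{1/(2c\ell)+1/b_i}=N^{1/b_{i+1}}.$$
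Also, $\rho(G)\geq\min\{N_i,3+(3/2)^{i+1}\}=3+(3/2)^{i+1}$. This proves \eqref{st:rounds}.
\medskip

We have $\log N_\ell=6c(296c^2\lambda)^{2\lambda}\leq c(30c\lambda)^{4\lambda}\leq c\log n$. So \eqref{st:rounds} gives a $3$-graph $G$ on $n^c$ vertices with $\alpha(G)<n$ and $\rho(G)\geq3+(9/4)^\lambda>h+1$. By Lemma~\ref{lem:basic}(c), $G$ has no rigid subgraph with at most $h$ hyperedges. Now (a) follows from Lemma~\ref{lem:basic}(b).

For (b), let $j=\lfloor(\log h-6)/5\rfloor$, so that $H_j$ has at most $h$ hyperedges.

\sta{\label{st:tame}Under the assumptions of {\rm(b)}, $H_j$ has a tame folding into every $3$-graph $G$ with $n^c$ vertices and $\alpha(G)<n$.}

Let $\beta=\lfloor\sqrt c/500\rfloor$. Then $\alpha(G)^{(500\beta)^2}<n^c$. As $h$ is large and $c\geq(\log h)^5$, we have $\beta\geq c^{0.49}\geq j^2$ and $0.49j\geq1+(\log h)/11$. Therefore $\beta^j\geq c\log n$, and Lemma~\ref{lem:fold} applies. This proves \eqref{st:tame}.
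\medskip

A tame folding of a rigid $3$-graph is nonconstant. Its image is therefore a rigid subgraph of $G$ with at most $h$ hyperedges, and $G$ is not a witness.
\end{proof}

To turn a tame folding into a copy, we use a standard substitution argument; see \cite{APS}, \cite[Proposition~6.2]{FoxHe} and, for quotients, \cite{CHNP}.

\single*

\begin{proof}[Proof (assuming Lemma~\ref{lem:fold})]
Let $H=H_j$ with $j$ as above, and let $v=|V(H)|$. Let $n$ be so large that $c=\lceil(\log n)^{11/\log h}\rceil\geq(\log h)^5$. By \cite{EH}, there is $C\in\poi$, depending only on $v$, such that $R(H',n)\leq n^C$ for every iteratively tripartite $H'$ with at most $v$ vertices. Set $M_1=n^c$ and $M_{i+1}=v^vM_i^vn^C$.

\sta{\label{st:unfold}For $i\in[v]$, every $3$-graph $G$ with $M_i$ vertices and $\alpha(G)<n$ admits a tame folding of $H$ that takes at least $i$ values.}

The case $i=1$ is \eqref{st:tame}. Assume the claim for some $i<v$. Let $G$ have $N=M_{i+1}$ vertices and $\alpha(G)<n$, and suppose that no tame folding takes more than $i$ values. Each $M_i$-subset of $V(G)$ then includes an $i$-set that is the range of a tame folding. So at least $\binom Ni/\binom{M_i}i\geq(N/M_i)^i$ tame foldings take exactly $i$ values. For each, choose a fiber $A$ with $|A|\geq2$. There are at most $v^vN^{i-1}$ possibilities for $A$ together with the restriction to $V(H)\setminus A$. Hence, some $n^C$ of these foldings have the same $A$ and differ only in the vertex to which $A$ is sent.

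These $n^C$ vertices contain a copy of $H[A]$. Map $A$ onto this copy, keeping the common values on $V(H)\setminus A$. No hyperedge of $H$ has exactly two vertices in $A$, so the result is a tame folding with more than $i$ values, a contradiction. This proves \eqref{st:unfold}.
\medskip

An injective folding gives a copy of $H$. Thus, $\log R(H,n)\leq\log M_v=O(c\log n)$.
\end{proof}

\section{Amplifying with sparse lifts}\label{sec:lift}

In this section, we prove Lemma~\ref{lem:amplify}. A rigid $3$-graph on $v$ vertices has at least $v-1$ hyperedges. We will force its folding into $G_0$ to pass through a $3$-graph in which $v$ vertices span fewer than $2v/3$ hyperedges. That $3$-graph is a sparse random lift, as in the sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{NR}.

\begin{lemma}\label{lem:lift}
Let $G_0$ be a $3$-graph, let $D\geq\max\{|V(G_0)|,64\}$ be an integer, and let $q=D^{18}$. Let $\pi:V(G_0)\times[q]\to V(G_0)$ be the projection. There is a $3$-graph $L$ on $V(G_0)\times[q]$ such that:
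\begin{enumerate}[\rm(a)]
\item $\pi$ maps each hyperedge of $L$ onto a hyperedge of $G_0$;
\item for $v\in[D]$, every set of $v$ vertices of $L$ includes fewer than $2v/3$ hyperedges; and
\item if $S$ is stable in $L$, then $\{u:|S\cap\pi^{-1}(u)|\geq q/D\}$ is stable in $G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each triple allowed by (a) independently with probability $p=D^{-32}$. For $v\in[D]$ and $k=\lceil2v/3\rceil$, the probability that some $v$ vertices span at least $k$ hyperedges is at most
$$(Dq)^v\binom{\binom v3}{k}p^k\leq D^{19v}(v^2p)^k\leq D^{19v-30k}\leq D^{-v}.$$
So (b) fails with probability less than $1/2$. If (c) fails, then there are three sets of cardinality at least $q/D$, lying over the three vertices of a hyperedge of $G_0$, with no hyperedge of $L$ across them. This has probability at most $D^38^q\exp(-p(q/D)^3)=D^38^q\exp(-Dq)<1/2$.
\end{proof}

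As in \cite{GHL}, we bound the stable sets by counting stable tuples in a large $3$-graph and then sampling its vertices.

\amplify*

\begin{proof}
The assumption gives $r\geq16$, so $\alpha(G_0)\geq2$ and $r\geq8^b\geq64$. Let $D=\lceil(4r)^b\rceil\leq r^{2b}$, and take $L$ and $\pi$ from Lemma~\ref{lem:lift}. Write $M=|V(L)|=rD^{18}$; then $12M\leq r^{37b}$. Let $n=\lceil3MN^{1/b}\rceil$.

For $t\geq0$, let $\Omega_t$ be the $3$-graph on $V(L)^t$ in which $\{x,y,z\}$ is a hyperedge if, for some $i\in[t]$,
$$\{x_i,y_i,z_i\}\in E(L)\quad\text{and}\quad\pi(x_{i'})=\pi(y_{i'})=\pi(z_{i'})\text{ for all }i'<i.$$
We call $i$ the \textit{level} of this hyperedge. It is essential that the earlier coordinates are required to agree only after projection. For a map $\omega:[N]\to V(\Omega_t)$, let $G_\omega$ be the $3$-graph on $[N]$ formed by the triples that $\omega$ maps onto hyperedges.

\sta{\label{st:rho}For all $t$ and $\omega$, we have $\rho(G_\omega)\geq\min\{r,\frac32(\rho(G_0)-1)\}$.}

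Let $H$ be a rigid subgraph of $G_\omega$ with $v<r$ vertices. Since $H$ has a hyperedge, there is a least $i$ for which $\phi(x)=\pi(\omega(x)_i)$ is nonconstant on $V(H)$. All hyperedges of $H$ are mapped by $\omega$ to level at least $i$. If the level exceeds $i$, then $\phi$ sends the hyperedge to a single vertex. Otherwise, $\phi$ sends it onto the projection of a hyperedge of $L$ inside $\{\omega(x)_i:x\in V(H)\}$. So $\phi$ is a nonconstant folding into $G_0$, and by Lemma~\ref{lem:lift}(b), its image has fewer than $2v/3$ hyperedges. Lemma~\ref{lem:basic}(c) gives $\rho(G_0)-1<2v/3$. This proves \eqref{st:rho}.
\medskip

Let $P_t(m)$ be the probability that $m$ independent uniformly random vertices of $\Omega_t$ form a stable set (repetitions are allowed). Let $\kappa_t=\max\{M^{b-1},2^{-t}n^{b-1}\}$.

\sta{\label{st:count}For all $t\geq0$ and $0\leq m\leq n$, we have $P_t(m)\leq\kappa_t^m/(m!)^{b-1}$.}

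If $t=0$ or $m<M$, the right side is at least $1$. Assume the claim for $t$, and let $M\leq m\leq n$. For a stable set $S$ of $L$ and $u\in V(G_0)$, put $p_{S,u}=|S\cap\pi^{-1}(u)|/M\leq1/r$. By Lemma~\ref{lem:lift}(c), all but at most $\alpha(G_0)$ of these numbers are less than $1/D$. Therefore,
$$\sum_up_{S,u}^{1/b}\leq\alpha(G_0)r^{-1/b}+rD^{-1/b}\leq\frac12.$$
If $m$ vertices of $\Omega_{t+1}$ form a stable set, then their first coordinates lie in a stable set $S$ of $L$. Moreover, for each $u$, the $m_u$ vertices whose first coordinate projects to $u$ form a stable set of $\Omega_t$ once that coordinate is deleted. Summing over $S$ and over all nonnegative integer vectors $(m_u)$ with sum $m$, we obtain
\begin{align*}
P_{t+1}(m)&\leq\sum_S\sum_{(m_u)}m!\prod_u\frac{p_{S,u}^{m_u}P_t(m_u)}{m_u!}
\leq m!\,\kappa_t^m\sum_S\sum_{(m_u)}\Bigg(\prod_u\frac{p_{S,u}^{m_u/b}}{m_u!}\Bigg)^{b}\\
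&\leq m!\,\kappa_t^m\sum_S\Bigg(\frac1{m!}\Big(\sum_up_{S,u}^{1/b}\Big)^m\Bigg)^{b}
\leq\frac{2^{M-bm}\kappa_t^m}{(m!)^{b-1}}.
\end{align*}
The third inequality uses $\sum a_i^b\leq(\sum a_i)^b$ and the multinomial theorem. Since $2^{M-bm}\leq2^{-m}$ and $\kappa_t/2\leq\kappa_{t+1}$, this proves \eqref{st:count}.
\medskip

Choose $t$ with $\kappa_t=M^{b-1}$, and choose $\omega$ uniformly at random. As $n!>(n/3)^n$, the expected number of stable $n$-sets in $G_\omega$ is
$$\binom NnP_t(n)\leq\frac{N^nM^{(b-1)n}}{(n!)^b}<\left(N\Big(\frac{3M}n\Big)^b\right)^n\leq1.$$
For some $\omega$, then, $4\alpha(G_\omega)\leq4(n-1)\leq12MN^{1/b}\leq r^{37b}N^{1/b}$. Together with \eqref{st:rho}, this proves the lemma.
\end{proof}

\section{Building a rigid 3-graph from forks}\label{sec:forks}

From now on, fix integers $j\geq4$ and $\beta\geq j^2$, and let $m=2^j$. In this section, we define the $3$-graph $H_j$ of Lemma~\ref{lem:fold}, which does not depend on $\beta$.

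A \textit{base} is an $m$-tuple of distinct vertices. For $s\geq j$, a \textit{tree of depth $s$ over a base $B$} is obtained as follows. Take a complete binary tree of depth $s$. Its leaves, from left to right, are identified with the entries of $B$ repeated $2^{s-j}$ times, and its other nodes are new vertices. Each of these other nodes forms a hyperedge with its two children. There are $2^s-1$ hyperedges. In any solution, the value of a node is minus the sum of the values of its children, and so:

\sta{\label{st:tree}The value of a solution at the root of a tree over $B$ is determined by the depth and the values on $B$. A solution that is constant on $B$ is constant on the whole tree.}

The \textit{core} $\Lambda$ is built from four disjoint bases $P,P',Q_1,Q_2$. For each entry $x$ of $P'$, $Q_1$ or $Q_2$, add a tree of depth $j+2$ over $P$ and identify its root with $x$. For each entry $x$ of $P$, add a tree of depth $j+2$ over $P'$ and identify its root with $x$. Give the top hyperedge of each tree color $2$, and all other hyperedges color $1$. Note that $|V(\Lambda)|=|E(\Lambda)|=4m(4m-1)$, and that the hyperedges of color $2$ are pairwise disjoint. By \eqref{st:tree}, every solution of $\Lambda$ is constant on $P$, hence on the trees over $P$, and hence also on the trees over $P'$. So $\Lambda$ is rigid.

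A \textit{fork} has two disjoint \textit{sides} $\{v^1:v\in V(\Lambda)\}$ and $\{v^2:v\in V(\Lambda)\}$, consisting of new vertices. Side $i$ carries a copy of each hyperedge of $\Lambda$ of color $i$. For each $v\in V(\Lambda)$, there is also a hyperedge $\{v^1,v^2,z_v\}$, where $z_v$ is a vertex outside the two sides, called an \textit{anchor}. The \textit{outputs} of the fork are the copy of $Q_1$ in side $1$ and the copy of $Q_2$ in side $2$.

Let $F_1$ be a fork whose anchors all equal one vertex $o$, and call its outputs the \textit{terminal bases} of $F_1$. To obtain $F_{t+1}$ from $F_t$, add one fork for each terminal base $B$ of $F_t$, with each anchor being the root of a new tree of depth $2j$ over $B$. The terminal bases of $F_{t+1}$ are the outputs of the new forks.

Let $B_1,\ldots,B_{2m}$ be the terminal bases of $F_{j+1}$. For each $i\in\{2,\ldots,2m\}$, add two trees of depth $2j+1$, one over $B_1$ and one over $B_i$, and call the result $F^+$. Finally, obtain $H_j$ from $F^+$ by merging, for each $i$, the roots of these two trees into one vertex $y_i$. Thus, $y_i$ lies in exactly two hyperedges.

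\begin{lemma}\label{lem:H}
The $3$-graph $H_j$ is rigid and has at most $2^{5j+6}$ hyperedges. A folding of $H_j$ is tame provided that, for each $i$, it sends at least one of the two hyperedges containing $y_i$ onto a hyperedge.
\end{lemma}

\begin{proof}
There are fewer than $2m$ forks. Each, together with the trees for its anchors, has at most $16m^2+16m^4\leq17m^4$ hyperedges. So $|E(H_j)|\leq34m^5+8m^3\leq2^{5j+6}$.

Let $f$ be a solution of $H_j$, and consider a fork on whose anchors $f$ has a common value $a$. Then $f(v^2)=-a-f(v^1)$ for all $v$. Since $3a=0$, the map $v\mapsto f(v^1)$ is a solution of $\Lambda$. Hence, $f$ has constant values $a_1,a_2$ on the two sides, with $a+a_1+a_2=0$. By \eqref{st:tree} and induction, this applies to every fork. The vertices $y_i$ force $f$ to have the same value on all terminal bases. Since $a_1=a_2$ implies $a=a_1$, going through the forks in reverse order shows that $f$ is constant. So $H_j$ is rigid.

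\sta{\label{st:Fplus}$F^+$ is iteratively tripartite.}

For each fork and $i\in[2]$, let $W_i$ consist of side $i$ and the vertices of all trees over its output. The set $W_i$ can be ordered so that each vertex is the last vertex of at most one hyperedge of $F^+[W_i]$. For $i=1$, list the copies of the four bases first, and for $i=2$, list all of side $2$ first. Then list the remaining nodes, with children before parents. So every subgraph of $F^+[W_i]$ with $v\geq2$ vertices has at most $v-2$ hyperedges, and $F^+[W_i]$ is iteratively tripartite by Lemma~\ref{lem:basic}(b),(c).

Start from $\{o\}$ and add the sets $W_1\cup W_2$ one fork at a time, in order of construction. Each new hyperedge lies in $W_1$, lies in $W_2$, or consists of an earlier vertex, a vertex of $W_1$ and a vertex of $W_2$. So Lemma~\ref{lem:basic}(a) applies at each step. This proves \eqref{st:Fplus}.
\medskip

For a folding as in the statement, no fiber includes both hyperedges at any $y_i$. Each fiber therefore induces a $3$-graph that embeds in $F^+$, and the folding is tame by \eqref{st:Fplus}.
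\end{proof}

\section{Growing trees in cohesive 3-graphs}\label{sec:trees}

Here we show how to fold a single fork. For sets $U,U'$ of vertices of a $3$-graph $G$, let $U*U'$ be the set of all $z$ for which there are $x\in U$ and $y\in U'$ with $\{x,y,z\}\in E(G)$ or $x=y=z$. In particular, $U\subseteq U*U$. For a tuple $B$ of vertices (not necessarily distinct) whose length is a power of two, define $\cone B=\{x\}$ if $B=(x)$, and $\cone B=\cone{B'}*\cone{B''}$ if $B$ has halves $B',B''$. When $B$ has length $m$, let $\cone B_j=\cone B$ and $\cone B_{s+1}=\cone B_s*\cone B_s$ for $s\geq j$. These sets increase with $s$, and the definitions give:

\sta{\label{st:extend}Let $\phi$ map the entries of a base $B$ into $V(G)$, and let $z\in\cone{\phi(B)}_s$. Then $\phi$ extends to a folding of a tree of depth $s$ over $B$ that sends the root to $z$.}

Sets $X_1,\ldots,X_k\subseteq V(G)$ are \textit{separated} if they are pairwise disjoint and each hyperedge inside their union lies in one of them. Separated pairs also underlie the upper bound in \cite{HNPV}. We call $G$ \textit{$b$-cohesive} if, for every $k\geq2$, among any $k$ separated sets there is one of cardinality at most $|V(G)|/k^b$. We find cohesive subgraphs by an extremal choice of a kind familiar from work on the Erd\H{o}s--Hajnal conjecture (see \cite{CSSS}).

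\begin{lemma}\label{lem:cohesive}
Let $b>0$, and let $G_1,\ldots,G_p$ be $3$-graphs on the same vertex set. If $J$ maximizes $|J|/\prod_i\alpha(G_i[J])^b$ among nonempty sets of vertices, then each $G_i[J]$ is $b$-cohesive.
\end{lemma}

\begin{proof}
A union of stable subsets of separated sets is stable. So among $k$ nonempty separated sets in $G_i[J]$, some $X$ has $\alpha(G_i[X])\leq\alpha(G_i[J])/k$. The other factors do not increase on passing from $J$ to $X$, and maximality gives $|X|\leq|J|/k^b$.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $G$ be $6\beta$-cohesive with $N$ vertices, where $1\leq N\leq2^{\beta^j}$. For every $X\subseteq V(G)$ with $|X|\geq N/8$, there is $B\in X^m$ with $|\cone B|\geq2^{-15}N$.
\end{lemma}

\begin{proof}
The lemma follows from the case $s=j$ of the next claim.

\sta{\label{st:cones}Let $0\leq s\leq j$ and $k=8^{\beta^{j-s}}$. For every $X\subseteq V(G)$ with $|X|\geq N/k$, there is $B\in X^{2^s}$ with $|\cone B\cap X|\geq N/k^5$.}

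For $s=0$, we have $k\geq N$, and any vertex of $X$ will do. Suppose that the claim holds for $s-1$ but fails for $s$ and $X$. Take a maximal family of disjoint subsets of $X$, each of cardinality at least $N/k^{5\beta}$ and each included in $\cone B$ for some $B\in X^{2^{s-1}}$. By the claim for $s-1$, their union $Y$ misses fewer than $N/k^\beta$ vertices of $X$, so $|Y|\geq N/(2k)$. By the failure for $s$, we have $|(U*U')\cap X|<N/k^5$ for all members $U,U'$ of the family.

Choose $x_1,\ldots,x_k\in Y$ independently and uniformly. Let $U_a$ be the member containing $x_a$, and let
$$X_a=U_a\setminus\bigcup_{a',a''\in[k]\setminus\{a\}}(U_{a'}*U_{a''}),$$
where $a'=a''$ is allowed. The sets $X_a$ are disjoint. They are also separated, because a hyperedge in their union that meets more than one of them has exactly one vertex in some $X_a$. Given $U_1,\ldots,U_k$, the vertex $x_a$ is uniform in $U_a$. Hence,
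$$\mathbb E\sum_{a}\left(1-\frac{|X_a|}{|U_a|}\right)=\sum_a\mathbb P(x_a\notin X_a)\leq k^3\cdot\frac{N/k^5}{|Y|}\leq\frac2k<\frac12.$$
For some choice, every $X_a$ has more than $N/(2k^{5\beta})>N/k^{6\beta}$ vertices, contrary to cohesiveness. This proves \eqref{st:cones}.
\end{proof}

Folding the core requires two tuples that generate each other, whereas Lemma~\ref{lem:cones} works in one direction only. We overcome this by first passing to a subgraph in which all hyperedges are oriented the same way with respect to a linear order. The two sides of a fork will then be placed in opposite orders.

Call a $3$-graph $G$ on $N$ linearly ordered vertices \textit{prepared} if:
\begin{enumerate}[label=(P\arabic*),itemsep=1mm]
\item $2^{500\beta}<N\leq2^{\beta^j}$;
\item $G$ is $500\beta$-cohesive, and $(\alpha(G[X])/\alpha(G))^{500\beta}\geq|X|/N$ for all $X\subseteq V(G)$; and
\item whenever all vertices of $U$ precede all vertices of $W$, there is $W'\subseteq W$ with $|W'|\geq|W|/\beta^j$ such that no hyperedge has one vertex in $U$ and two in $W'$.
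\end{enumerate}

\begin{lemma}\label{lem:prepared}
Every $3$-graph $G$ with $\alpha(G)^{(500\beta)^2}<|V(G)|\leq2^{\beta^j}$ has a subgraph that is prepared under some order.
\end{lemma}

\begin{proof}
Let $b=500\beta$, and identify $V(G)$ with a subset of $\{0,1\}^{\beta^j}$. The \textit{type} of a triple is its majority value in the first coordinate where its members do not all agree. Let $G^0$ be the spanning subgraph formed by the hyperedges of type $0$. If $\alpha(G^0)^b<|V(G)|$, let $G'=G^0$. Otherwise, $G^0$ has a stable set $S$ with $|S|\geq|V(G)|^{1/b}>\alpha(G)^b$; let $G'=G[S]$ and exchange the symbols $0$ and $1$. In both cases, $|V(G')|>\alpha(G')^b$ and all hyperedges of $G'$ have type $0$.

Order $V(G')$ lexicographically. To check (P3), we may assume that $U$ is nonempty, with last vertex $u$. Classify the vertices of $W$ by the first coordinate $i$ in which they differ from $u$, and let $W'$ be a largest class. Its members share their first $i$ coordinates, and this prefix is lexicographically larger than the corresponding prefix of every vertex of $U$. So a triple with one vertex in $U$ and two in $W'$ has type $1$. Thus, (P3) holds in $G'$ and in all its induced subgraphs.

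Choose a nonempty $V\subseteq V(G')$ maximizing $|V|/\alpha(G'[V])^b$. Then $G'[V]$ satisfies (P2), by maximality and Lemma~\ref{lem:cohesive}. The maximum exceeds $1$, so $|V|\geq2$ and $|V|>\alpha(G'[V])^b\geq2^b$. This gives (P1).
\end{proof}

\begin{lemma}\label{lem:fork}
Let $G$ be prepared with $N$ vertices, and let $k\geq2^{j+17}$ be an integer. Let $I$ be a set of pairwise disjoint ordered pairs $x=(x^1,x^2)$ of vertices. Suppose that $I$ is partitioned into blocks $I_1,\ldots,I_{k^2}$ of a common cardinality at least $N/k^{20}$, such that
$$x^1<y^1\text{ and }x^2>y^2\quad\text{whenever }x\in I_a,\ y\in I_{a'}\text{ and }a<a'.$$
Then there is a map $\psi=(\psi^1,\psi^2):V(\Lambda)\to I$ such that, for each $i\in[2]$,
\begin{itemize}
\item $\psi^i$ sends each hyperedge of color $i$ onto a hyperedge of $G$ or a single vertex; and
\item $\cone{\psi^i(Q_i)}$ contains at least $N/k^{20}$ vertices of $\{x^i:x\in I\}$.
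\end{itemize}
\end{lemma}

\begin{proof}
For $i\in[2]$, let $G_i$ be the $3$-graph on $I$ in which $\{x,y,z\}$ is a hyperedge if $\{x^i,y^i,z^i\}\in E(G)$. Choose a nonempty $J\subseteq I$ maximizing $|J|/(\alpha(G_1[J])\alpha(G_2[J]))^{6\beta}$. By Lemma~\ref{lem:cohesive}, both $G_i[J]$ are $6\beta$-cohesive. Comparing $J$ with $I$ and using (P2), we have
$$\frac{|J|}{|I|}\geq\left(\frac{\alpha(G_1[J])\alpha(G_2[J])}{\alpha(G)^2}\right)^{6\beta}\geq\left(\frac{|J|}N\right)^{12/500}\geq\left(\frac{|J|}N\right)^{1/19}.$$
As $|I|\geq N/k^{18}$, it follows that $|J|\geq N/k^{19}$, and then that $|J|\geq|I|/k$. Put $\delta=2^{-j-15}$. Each block has $|I|/k^2\leq|J|/k\leq\delta|J|/4$ elements. Write $*_i$ for the operation $*$ in $G_i[J]$.

\sta{\label{st:cover}If $U\subseteq J$ and $|U|\geq\delta|J|$, then $W=J\setminus((U*_1U)\cup(U*_2U))$ has fewer than $\delta|J|$ elements.}

Suppose not. Let $a$ be least such that $I_1\cup\cdots\cup I_a$ contains at least half of $W$. The blocks before $I_a$ contain at least $\delta|J|/4$ elements of $W$, and so do the blocks after $I_a$. One of these two groups of blocks also contains a set $U_0$ of at least $\delta|J|/4$ elements of $U$. Let $W_0$ be the part of $W$ in the other group.

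For some $i\in[2]$, we have $x^i<y^i$ for all $x\in U_0$ and $y\in W_0$. By (P3), there is $W'\subseteq W_0$ with $|W'|\geq\delta|J|/(4\beta^j)$ such that no hyperedge of $G_i$ has one vertex in $U_0$ and two in $W'$. By the definition of $W$, none has two vertices in $U_0$ and one in $W'$. So $U_0$ and $W'$ are separated in $G_i[J]$. Since $\beta\geq j^2\geq16$, we have $\log(4\beta^j/\delta)=j+17+j\log\beta<6\beta$. Both sets therefore have more than $|J|/2^{6\beta}$ elements, contrary to cohesiveness. This proves \eqref{st:cover}.
\medskip

Call $B\in J^m$ \textit{$i$-rich} if $\cone B$, computed in $G_i[J]$, has at least $2^{-15}|J|$ elements. For a $1$-rich $B$, let $U$ be this set for $i=1$, and let
$$Z(B)=(U*_1U)*_2(U*_1U).$$
This includes both $U*_1U$ and $U*_2U$, so $|J\setminus Z(B)|<\delta|J|$ by \eqref{st:cover}.

Take a maximal family $\mathcal B$ of $1$-rich tuples, no two of which share an entry. By Lemma~\ref{lem:cones}, their entries cover more than $7|J|/8$ elements, so $|\mathcal B|\geq|J|/(2m)\geq2\delta|J|$. For each $B\in\mathcal B$, fewer than half of the members of $\mathcal B$ have an entry outside $Z(B)$. Hence, there are $B,B'\in\mathcal B$, possibly equal, with $B'\in Z(B)^m$ and $B\in Z(B')^m$. By Lemma~\ref{lem:cones} again, for each $i\in[2]$ there is an $i$-rich tuple $A_i\in Z(B)^m$.

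Let $\psi$ send $P,P',Q_1,Q_2$ to $B,B',A_1,A_2$, respectively. By the definition of $Z$, we can extend $\psi$ over each tree of $\Lambda$, folding its top hyperedge into $G_2[J]$ and its other hyperedges into $G_1[J]$. This gives the first bullet. The second follows from $2^{-15}|J|\geq N/k^{20}$.
\end{proof}

\section{Folding one scale at a time}\label{sec:scales}

We can now prove Lemma~\ref{lem:fold}. We keep track of the sets generated by the terminal bases. In each of $j$ rounds, our lower bound on their densities is replaced by its $\beta^{\rm th}$ root, either by making the trees deeper or by adding a layer of forks.

\fold*

\begin{proof}
Let $H_j$ be as in Lemma~\ref{lem:H}. By Lemma~\ref{lem:prepared}, we may replace $G$ by a prepared subgraph, on $N$ vertices say. For $0\leq s\leq j$, let $k_s=2^{(j+17)\beta^{j-s}}$.

\sta{\label{st:scales}Let $0\leq s\leq j$, let $t>s$, and let $X\subseteq V(G)$ with $|X|\geq N/k_s$. Then there is a folding $\phi$ of $F_t$ into $G$ with $|\cone{\phi(B)}_{j+s}\cap X|\geq N/k_s^{20}$ for every terminal base $B$.}

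We use induction on $s$, and write $k=k_s$. If $N\leq k^{20}$, map all of $F_t$ to one vertex of $X$. By (P1), this covers the case $s=0$. So let $s\geq1$ and $N>k^{20}$, and put $\sigma=k_{s-1}^{-20}=k^{-20\beta}$.

Divide $V(G)$ into consecutive intervals $V_1,\ldots,V_{k^8}$, each of cardinality at most $2N/k^8$. For $C\subseteq X$, let $\Gamma_C$ be the graph on $X$ in which $x$ and $y$ are adjacent if $\{x,y,z\}\in E(G)$ for some $z\in C$. A pair of distinct intervals is \textit{heavy for $C$} if $\Gamma_C$ has a matching of at least $N/k^{20}$ edges between them. We call $C$
\begin{itemize}
\item \textit{closed} if $|(C*C)\cap X|<N/k^{20}$; and
\item \textit{poor} if fewer than $2k^{10}$ unordered pairs of intervals are heavy for $C$.
\end{itemize}
Both properties pass to subsets. Take a maximal family of disjoint closed subsets of $X$, each of cardinality at least $\sigma N$, and let $Y$ be its union. Define $Y'$ in the same way using poor sets. We first show that:

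\sta{\label{st:either}$|Y\cap Y'|<|X|/2$.}

Suppose not; then $|Y\cap Y'|\geq N/(2k)$. A \textit{cell} is a nonempty intersection of a member of the first family, a member of the second family, and an interval. There are at most $k^8/\sigma^2$ cells. They partition $Y\cap Y'$, and each is closed and poor. For a cell $C$, choose a maximal matching of $\Gamma_C$ between each pair of distinct intervals that is not heavy for $C$. Let $S(C)$ consist of $(C*C)\cap X$ and the vertices of all these matchings. Then
$$|S(C)|\leq\left(1+2\binom{k^8}2\right)\frac N{k^{20}}\leq\frac N{k^4}.$$

Choose $x_1,\ldots,x_k\in Y\cap Y'$ independently and uniformly. Let $C_a$ be the cell containing $x_a$, and let $X_a=C_a\setminus\bigcup_{a'\neq a}S(C_{a'})$. A given interval contains $x_a$ with probability at most $4/k^7$. Consider the following four events.
\begin{itemize}[itemsep=1mm]
\item Two of the $x_a$ lie in the same interval. This has probability at most $4/k^5$.
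\item For some distinct $a,a',a''$, the intervals of $x_{a'}$ and $x_{a''}$ form a heavy pair for $C_a$. This has probability at most $k^3\cdot4k^{10}\cdot(4/k^7)^2=64/k$.
\item Some $C_a$ has fewer than $\sigma^2N/k^{11}$ vertices. Such cells cover at most $N/k^3$ vertices, so this has probability at most $2/k$.
\item Some $a$ has $|X_a|<|C_a|/2$. Since $\mathbb E(1-|X_a|/|C_a|)=\mathbb P(x_a\notin X_a)\leq2/k^2$, Markov's inequality shows that this has probability at most $4/k$.
\end{itemize}
As $k\geq2^{21}$, there is a choice for which none of these events occurs. Then $X_1,\ldots,X_k$ lie in distinct intervals, and each has at least $\sigma^2N/(2k^{11})>N/k^{500\beta}$ vertices.

A hyperedge with two vertices in $X_a$ and one in another set $X_{a'}$ would have the latter vertex in $S(C_a)$, which is impossible. Next, suppose that a hyperedge meets three different sets $X_a,X_{a'},X_{a''}$. Its vertices in $X_{a'}$ and $X_{a''}$ are adjacent in $\Gamma_{C_a}$, and their intervals do not form a heavy pair for $C_a$. By the maximality of the chosen matching, one of these two vertices lies in $S(C_a)$, which is again impossible. So $X_1,\ldots,X_k$ are separated, contrary to (P2). This proves \eqref{st:either}.
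\medskip

By \eqref{st:either}, one of $X\setminus Y$ and $X\setminus Y'$ has at least $N/(4k)\geq N/k_{s-1}$ vertices.

Suppose first that $X\setminus Y$ does. Apply the inductive hypothesis to $s-1$, $t$ and $X\setminus Y$, obtaining a folding $\phi$ of $F_t$. For each terminal base $B$, the set $C=\cone{\phi(B)}_{j+s-1}\cap(X\setminus Y)$ has at least $\sigma N$ vertices. By the maximality of the first family, $C$ is not closed. Since $C*C\subseteq\cone{\phi(B)}_{j+s}$, the same folding $\phi$ satisfies \eqref{st:scales}.

Otherwise, apply the inductive hypothesis to $s-1$, $t-1$ and $X\setminus Y'$, obtaining a folding $\phi$ of $F_{t-1}$. Let $B$ be a terminal base of $F_{t-1}$. By the maximality of the second family, $C=\cone{\phi(B)}_{j+s-1}\cap(X\setminus Y')$ is not poor. The sum of the indices of two intervals takes fewer than $2k^8$ values. So there are $k^2$ heavy pairs $(V_{p_a},V_{p'_a})$ with the same sum, and we may number them so that
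$$p_1<\cdots<p_{k^2}<p'_{k^2}<\cdots<p'_1.$$
For each $a$, let $I_a\subseteq V_{p_a}\times V_{p'_a}$ be a matching of $\Gamma_C$ with exactly $\lceil N/k^{20}\rceil$ edges. Lemma~\ref{lem:fork} applies to these blocks and gives a map $\psi$.

On the fork added for $B$, set $\phi(v^i)=\psi^i(v)$, and let $\phi(z_v)$ be a vertex of $C$ that forms a hyperedge with $\psi^1(v)$ and $\psi^2(v)$. As $C\subseteq\cone{\phi(B)}_{2j}$, we can extend $\phi$ over the trees for the anchors by \eqref{st:extend}. For each output $Q$ of this fork, $\cone{\phi(Q)}\subseteq\cone{\phi(Q)}_{j+s}$ contains at least $N/k^{20}$ vertices of $X$. Doing this for every $B$ gives the required folding of $F_t$. This proves \eqref{st:scales}.
\medskip

Finally, apply \eqref{st:scales} with $s=j$, $t=j+1$ and $X=V(G)$. We obtain a folding $\phi$ of $F_{j+1}$ for which each set $Z_i=\cone{\phi(B_i)}_{2j}$ satisfies
$$|Z_i|\geq2^{-20(j+17)}N>3N/2^{500\beta}>3.$$
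For each $i\geq2$, the sets $Z_1$ and $Z_i$ therefore have disjoint subsets, each with more than $N/2^{500\beta}$ vertices. By (P2), these subsets are not separated. So there is a hyperedge $\{x,y,z\}$ with $x,y$ in one of $Z_1,Z_i$ and $z$ in the other.

Send $y_i$ to $z$. In the tree over the base whose set contains $x$ and $y$, send the two children of $y_i$ to $x$ and $y$. In the other tree, send both children to $z$. By \eqref{st:extend}, this extends to a folding of both trees. Doing so for each $i$ gives a folding of $H_j$ into $G$, and it is tame by Lemma~\ref{lem:H}.
\end{proof}

\section{AI declaration}
The proofs and the text of this paper were produced by an AI system.

\end{document}
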